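\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
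\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\hvol}{\widehat{\rm vol}}

\numberwithin{equation}{section}

\title[Boundedness and the index character]{On boundedness of singularities and poles of the index character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that K-semistable log Fano cone singularities of a given dimension, with coefficients in a finite set, are bounded as soon as their index characters have no poles in a fixed punctured disc around the origin. No lower bound on the local volume is assumed; it is deduced from a uniform estimate for the Hilbert functions of log Fano cones. We also determine the degrees of the generators of a log Fano cone, up to an explicit dimensional factor, from its shortest closed Reeb orbit. This gives a boundedness criterion with no stability condition.
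\end{abstract}

\maketitle

\section{Introduction}

The local theory of K-stability is organized around the local volume $\hvol(x,X,\Delta)$ of a klt singularity \cite{Li18}. Every klt singularity degenerates to a K-semistable log Fano cone singularity with the same local volume \cite{XZ25}, and these cones play the role that K-semistable Fano varieties play in the global theory. In view of Jiang's boundedness theorem for the latter \cite{Jia20}, one would like to know how little needs to be assumed for a set of such cones to be bounded.

Fix the dimension and a finite set of coefficients. Zhuang \cite[Theorem 1.2]{Zhu24} proved boundedness under two assumptions: a positive lower bound for the local volume, and an upper bound for the minimal log discrepancy of Koll\'ar components. Xu and Zhuang \cite[Theorem 1.1]{XZ24} removed the second assumption by means of Birkar's theory of complements; see \cite{HLQ24} for consequences with DCC coefficients. In this paper we replace the remaining assumption by a weaker one.

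Let $x\in (X=\Spec(R),\Delta;\xi)$ be a polarized log Fano cone singularity of dimension $n$. In this introduction we scale the Reeb vector so that $A_{X,\Delta}(\wt_\xi)=1$. It grades $R$ by non-negative real numbers, and the \emph{index character} \cite{MSY08,CS18}
\[
F(z)=\sum_{\lambda\ge 0} (\dim R_\lambda)\, e^{-\lambda z}
\]
is a meromorphic function whose poles are purely imaginary. Let $2\pi\cdot\gap(X,\Delta;\xi)$ be the distance from the origin to the nearest other pole. Poles can only occur at periods of closed orbits of the Reeb flow, although the contributions of these orbits may cancel. If $2\pi\cdot\sys(X,\Delta;\xi)$ denotes the shortest period (see Section \ref{ss:index} for an algebraic definition), then Lemmas \ref{lem:poles} and \ref{lem:vol<=sys} give
\begin{equation} \label{eq:chain}
n^{-n}\cdot\hvol(x,X,\Delta)\le \sys(X,\Delta;\xi)\le \gap(X,\Delta;\xi).
\end{equation}
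Our main result says that it is enough to bound the largest of these three numbers from below.

\begin{thm}[=Corollary \ref{cor:Kss}] \label{main:bdd}
Let $\cS$ be a set of $n$-dimensional K-semistable log Fano cone singularities $x\in(X,\Delta;\xi)$ whose coefficients lie in a finite set $I\subseteq[0,1]$. Then $\cS$ is bounded if and only if there is some $\varepsilon>0$ such that
\[
\gap(X,\Delta;\xi)\ge\varepsilon
\]
for every member of $\cS$. The same statement holds with $\sys$ in place of $\gap$.
\end{thm}

By \eqref{eq:chain}, this contains the theorems of \cite{Zhu24} and \cite{XZ24}. As in those papers, K-semistability can be relaxed to a lower bound on the volume ratio (Theorem \ref{thm:polarized}). The new content is that the volume cannot collapse unless other poles of $F$ move into the origin. This follows from an estimate that holds for all log Fano cones, with arbitrary coefficients and polarization. Write $R_{\le t}=\bigoplus_{\lambda\le t}R_\lambda$.

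\begin{thm}[=Theorem \ref{thm:Hilbert}] \label{main:Hilbert}
There is a constant $C=C(n)$ with the following property. Let $x\in(X,\Delta;\xi)$ be an $n$-dimensional polarized log Fano cone singularity, and put $v=\hvol_{X,\Delta}(\wt_\xi)$ and $\sigma=\gap(X,\Delta;\xi)$. Then for all $t\ge0$,
\[
\frac{v}{n!}\,\max\Big\{t-\frac{C}{\sigma},0\Big\}^n\le \dim R_{\le t}\le \frac{v}{n!}\,\Big(t+\frac{C}{\sigma}\Big)^n.
\]
In particular, $v\ge(\sigma/C)^n$.
\end{thm}

The exponent in the last inequality is optimal (Example \ref{ex:exponents}). The closest earlier lower bounds for volumes that we know are those of Birkar \cite{Bir23}, whose hypotheses concern the singularities of a variety and the coefficients of a polarization. Here only the Hilbert series is constrained, and it controls neither the singularities of the orbifold base nor the local indices (Example \ref{ex:Markov}).

The closed orbits themselves carry more information than the poles.

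\begin{thm}[=Theorem \ref{thm:generation}] \label{main:generation}
Let $x\in(X,\Delta;\xi)$ be an $n$-dimensional polarized log Fano cone singularity, and let $d$ be the largest degree in a minimal set of homogeneous generators of $R$. Then
\[
\frac{1}{\sys(X,\Delta;\xi)}\le d\le \frac{2^{n+1}n^3}{\sys(X,\Delta;\xi)}.
\]
\end{thm}

Together with \eqref{eq:chain}, this gives explicit degree bounds in the theorem of Xu and Zhuang. It also yields a criterion in which neither stability nor the local volume appears.

\begin{cor}[=Corollary \ref{cor:general}] \label{main:general}
A set of $n$-dimensional log Fano cone singularities with coefficients in a finite set is bounded if and only if, for some $\varepsilon>0$, each member has a polarization $\xi$ with $\sys(X,\Delta;\xi)\ge\varepsilon$ and $\hvol_{X,\Delta}(\wt_\xi)\le\varepsilon^{-1}$.
\end{cor}

For quasi-regular $\xi$, the invariant $\sys$ is the log discrepancy of the associated Koll\'ar component divided by its largest local Cartier index. This ratio was used by Han \cite[Proposition 3.3]{Han26}. He bounds it from above by the minimal log discrepancy, and his argument gives the first inequality of \eqref{eq:chain} with the sharp constant $n^{1-n}$ in the K-semistable case. See also \cite{LZ25} for the relation between closed Reeb orbits and discrepancies. The minimal log discrepancy cannot replace $\sys$ in Theorem \ref{main:bdd}, as the Du Val singularities show.

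We have not determined the best constants. The constant in Theorem \ref{main:Hilbert} comes from a compactness argument. The one in Theorem \ref{main:generation} is exponential in $n$, while our examples only force linear growth (Example \ref{ex:linear}).

\subsection{Strategy of the proof}

For the cone over a variety with an ample line bundle, the Hilbert function is an integer valued polynomial. This bounds the volume from below, and it is the source of effectivity in Koll\'ar's base point free theorem \cite{Kol93}. For an orbifold cone we only have a quasi-polynomial, whose period is the least common multiple of the local indices. This period is out of control when we approximate an irregular Reeb vector. We use instead that $z^nF(z)$ is holomorphic on a disc of known radius.

For Theorem \ref{main:Hilbert}, we deduce from duality and the maximum principle that $\dim R_{\le t}$ is close to a polynomial at every scale much larger than $1/\sigma$. Suppose that $R_{\le t}$ has transcendence degree $j<n$ for $t$ in a long interval. A lifting argument shows that $\dim R_{\le t}$ is then close to the volume of the $t$-th dilate of a $j$-dimensional Newton--Okounkov body \cite{LM09,KK12}. The polynomial must therefore be a multiple of $t^j$, which leaves no room for the next transcendental function.

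For Theorem \ref{main:generation}, we cut down lc centers as in \cite{Kol93,Kaw97}, so we need a function of small degree that does not vanish on a given center. Let $N$ be the first degree in which the functions cut out the vertex. We write the relevant Hilbert series as a positive sum of simple fractions of size controlled by $N$, and apply the Poisson--Jensen inequality. The resulting degree bound is only logarithmic in $N$, and so it bounds $N$ itself. The proofs of these two theorems use neither complements nor the boundedness of Fano varieties.

\subsection{Structure of the article}

Section \ref{s:prelim} contains the definitions and the elementary properties of the index character. In Section \ref{s:bdd} we state a boundedness result for polarized cones, Theorem \ref{thm:polarized}. After some preparation in Section \ref{ss:orbifold}, we prove Theorem \ref{main:Hilbert} in Section \ref{ss:Hilbert} and Theorem \ref{main:generation} in Section \ref{ss:generation}. They are combined in Section \ref{ss:proof}. The remaining statements and the examples are in Section \ref{ss:applications}.

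\section{Preliminaries} \label{s:prelim}

\subsection{Notation and conventions}

The ground field $\bk$ is algebraically closed of characteristic $0$, and our terminology is that of \cite{KM98,Zhu24}. Boundaries have real coefficients. All cones have dimension $n\ge2$, the case of the affine line being trivial.

A resolution $\mu\colon W\to V$ of a normal projective variety is always chosen to be projective and to carry an effective exceptional divisor whose negative is $\mu$-ample. This holds for a resolution obtained by blowing up an ideal cosupported on the singular locus, and then for every smooth projective birational model that dominates it.

\subsection{Local volumes}

Let $x\in(X,\Delta)$ be a klt singularity of dimension $n$. For a valuation $v$ centered at $x$, put $\fa_t(v)=\{f\mid v(f)\ge t\}$ and
\[
\vol(v)=\lim_{t\to\infty}\frac{\ell(\cO_{X,x}/\fa_t(v))}{t^n/n!},\qquad \hvol_{X,\Delta}(v)=A_{X,\Delta}(v)^n\cdot\vol(v),
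\]
where $A_{X,\Delta}$ is the log discrepancy. The local volume $\hvol(x,X,\Delta)$ is the infimum of $\hvol_{X,\Delta}(v)$, and it is enough to take divisorial $v$ \cite{Li18,LX20}.

\begin{lem}[{\cite[Theorem 1.6]{LX19}, \cite[Theorem 1.3]{XZ21}}] \label{lem:vol}
We have $\hvol(x,X,\Delta)\le n^n$. Passing to a finite crepant Galois cover of degree $r$ by a klt singularity, with a single point over $x$, multiplies the local volume by $r$.
\end{lem}

\subsection{Log Fano cone singularities}

A \emph{log Fano cone singularity} is an affine klt pair $(X=\Spec(R),\Delta)$ with a good action of a nontrivial torus $\bT$. This means that the action is effective, preserves $\Delta$, and has a fixed point $x$ that lies in every orbit closure. Let $R=\bigoplus_\alpha R_\alpha$ be the weight decomposition and $\fm$ the ideal of $x$. A \emph{Reeb vector}, or \emph{polarization}, is a real co-weight $\xi$ that is positive on all nonzero weights of $R$. We call it \emph{integral} if it lies in the co-weight lattice.

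The elements of $R_\alpha$ have degree $\langle\alpha,\xi\rangle$. For $0\ne f\in R$, let $\deg f$ be the largest and $\wt_\xi(f)$ the smallest degree of a nonzero component of $f$. We set
\[
A(\xi)=A_{X,\Delta}(\wt_\xi),\qquad \vol(\xi)=\vol(\wt_\xi)=\lim_{t\to\infty}\frac{\dim R_{\le t}}{t^n/n!},
\]
and we no longer normalize $A(\xi)$. Both functions are continuous in $\xi$ \cite{LX18}. So is $d(\xi)$, the largest degree occurring in $\fm/\fm^2$. The \emph{volume ratio} \cite{Zhu24} is
\[
\Theta(X,\Delta;\xi)=\hvol(x,X,\Delta)/\hvol_{X,\Delta}(\wt_\xi),
\]
and the cone is \emph{K-semistable} if $\Theta(X,\Delta;\xi)=1$.

\subsection{Index characters and closed orbits} \label{ss:index}

Every $\bT$-invariant closed subset of positive dimension in $X$ contains a one-dimensional orbit, as one sees by cutting it with homogeneous functions. For such an orbit $O$, the weights of the homogeneous functions that do not vanish on $O$ generate an infinite cyclic group. Let $\chi_O$ be its generator that is positive on Reeb vectors. It only depends on which members of a fixed set of homogeneous generators of $R$ vanish on $O$. Hence
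\[
\rho(\xi):=\max_O\,\langle\chi_O,\xi\rangle
\]
is a maximum of finitely many linear functions of $\xi$. Since some generator does not vanish on $O$, we have
\begin{equation} \label{eq:rho<=d}
\rho(\xi)\le d(\xi).
\end{equation}

The fixed locus of any subgroup of $\bT$ is invariant, so it is either $\{x\}$ or contains a one-dimensional orbit. Over $\bC$, it follows that $2\pi/\rho(\xi)$ is the shortest period of the flow $\exp(\sqrt{-1}\,t\xi)$ on $X\setminus\{x\}$. For the same reason, if $\xi$ is integral then $\rho(\xi)$ is the largest order of a stabilizer of the corresponding $\bG_m$-action on $X\setminus\{x\}$. In particular, it does not change when $\bT$ is replaced by this $\bG_m$.

For a finitely generated $\bT$-graded $R$-module $M$, put $F_M(z)=\sum_\alpha(\dim M_\alpha)e^{-\langle\alpha,\xi\rangle z}$, where $\mathrm{Re}\,z>0$.

\begin{lem} \label{lem:poles}
The function $F_M$ extends meromorphically to $\bC$. Its poles are purely imaginary, and none of them satisfies $0<|z|<2\pi/\rho(\xi)$.
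\end{lem}

\begin{proof}
We use induction on $\dim\Supp(M)$. By taking a prime filtration we may assume that $M=R/\fp$ for a homogeneous prime $\fp\neq\fm$. For homogeneous $f\in\fm\setminus\fp$ we have
\[
(1-e^{-z\deg f})F_M(z)=F_{M/fM}(z),
\]
which gives the first two assertions. Let $0<|z|<2\pi/\rho(\xi)$, and take a one-dimensional orbit $O\subseteq\Supp(M)$. Then $e^{-z\langle\chi_O,\xi\rangle}\ne1$, so some homogeneous $f$ that does not vanish on $O$ has $e^{-z\deg f}\ne1$. Using this $f$ above gives the last assertion.
\end{proof}

\begin{defn}
The \emph{index character} is $F=F_R$; it has a pole of order $n$ at the origin. Let $\sigma(\xi)\in(0,\infty]$ be maximal such that $F$ has no pole with $0<|z|<2\pi\sigma(\xi)$. We define
\[
\gap(X,\Delta;\xi)=A(\xi)\,\sigma(\xi),\qquad \sys(X,\Delta;\xi)=A(\xi)/\rho(\xi).
\]
\end{defn}

These numbers are unchanged when $\xi$ is rescaled, and $\sys\le\gap$ by Lemma \ref{lem:poles}.

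\begin{lem} \label{lem:duality}
If $\mathrm{Re}\,z\ne0$, then $|F(z)|\le|F(\mathrm{Re}\,z)|$. Moreover, $|F(s)|$ and $|F(-s)|$ are non-increasing functions of $s>0$.
\end{lem}

\begin{proof}
Since $X$ has rational singularities, $R$ is Cohen--Macaulay, and its graded canonical module $\omega$ lives in positive degrees for every integral Reeb vector \cite{Fle81}. By continuity it lives in non-negative degrees for $\xi$. Dualizing a graded free resolution of $R$ over a polynomial ring gives Stanley's identity $F(-z)=(-1)^nF_\omega(z)$, \emph{cf.} \cite[Section 4.4]{BH93}. On the right half plane, both $F$ and $F_\omega$ are sums of terms $e^{-\lambda z}$ with $\lambda\ge0$, and the lemma follows.
\end{proof}

\subsection{Bounded families of singularities}

An \emph{$\bR$-Gorenstein family of klt singularities} is a flat family of pairs $(\cX,\cD)\to\cB$ over a normal base, with a section, such that $K_{\cX/\cB}+\cD$ is $\bR$-Cartier and the fibers are klt along the section.

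\begin{defn}[{\cite[Definition 2.16]{Zhu24}}]
A set of polarized log Fano cone singularities is \emph{bounded} if there are finitely many such families over bases of finite type, each with a fiberwise good torus action, such that every member of the set is isomorphic to a fiber polarized by a real co-weight of the torus. A set of unpolarized cones is \emph{bounded} if it becomes bounded for some choice of polarizations.
\end{defn}

We quote two facts about families.

\begin{lem} \label{lem:families}
\begin{enumerate}
\item For a bounded set of log Fano cone singularities there is some $\varepsilon>0$ such that each member has local volume at least $\varepsilon$ and admits a polarization of volume ratio at least $\varepsilon$.
\item Given a flat family of pairs with a section over a base of finite type, the closed points with klt fiber are covered by finitely many locally closed subvarieties over which it is an $\bR$-Gorenstein family of klt singularities.
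\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Lemmas 2.15 and 2.17]{Zhu24}. Part (2) is deduced from \cite[Lemma 4.44]{Kol23} in the last paragraph of the proof of \cite[Theorem 3.1]{Zhu24}.
\end{proof}

\section{Boundedness} \label{s:bdd}

The boundedness statements of the introduction are consequences of the following theorem.

\begin{thm} \label{thm:polarized}
Fix $n$, a number $\varepsilon>0$ and a finite set $I\subseteq[0,1]$. Let $\cS$ consist of the $n$-dimensional polarized log Fano cone singularities $x\in(X,\Delta;\xi)$ with coefficients in $I$ that satisfy one of the conditions
\begin{enumerate}
\item $\gap(X,\Delta;\xi)\ge\varepsilon$ and $\Theta(X,\Delta;\xi)\ge\varepsilon$;
\item $\sys(X,\Delta;\xi)\ge\varepsilon$ and $\hvol_{X,\Delta}(\wt_\xi)\le\varepsilon^{-1}$.
\end{enumerate}
Then $\cS$ is bounded. If no condition is put on the coefficients, the varieties $X$ still belong to a bounded family.
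\end{thm}

\subsection{Orbifold cones} \label{ss:orbifold}

Suppose that $\xi$ is integral and primitive. By Demazure's construction, there is an ample $\bQ$-Cartier $\bQ$-divisor $L$ on $V=\Proj(R)$ such that $R_m=H^0(V,\lfloor mL\rfloor)$ for all $m$. Let $\Delta_L=\sum_D(1-\frac1{b_D})D$, where $b_D$ is the denominator of the coefficient of the prime divisor $D$ in $L$. The pullback of $D$ to $X\setminus\{x\}$ is $b_D$ times a prime divisor, and $\Delta$ is the pullback of an effective divisor $\Delta_V$. With $B=\Delta_L+\Delta_V$, the pair $(V,B)$ is klt and
\begin{equation} \label{eq:base}
K_V+B\sim_\bR-A(\xi)L;
\end{equation}
see \cite{Kol04} or \cite[Lemma 3.3]{Zhu24}. We call $(V,B;L)$ the \emph{orbifold base}.

For $0\ne f\in R_m$, the divisor $D_f=\dv(f)+mL$ is effective and $\bQ$-Cartier, and its support is the zero locus of $f$ in $V$. The stabilizer of the orbit over $p\in V$ has order equal to the index of $L$ at $p$, that is, the least $r>0$ such that $rL$ is Cartier near $p$.

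\begin{lem} \label{lem:vol<=sys}
For any polarization $\xi$ we have $\hvol(x,X,\Delta)\le n^n\cdot\sys(X,\Delta;\xi)$.
\end{lem}

\begin{proof}
By continuity and rescaling we may assume that $\xi$ is integral and primitive. Let $p\in V$ be a closed point at which $L$ has index $\rho=\rho(\xi)$. Extracting a $\rho$-th root of a local equation of $\rho L$ and normalizing gives a cyclic cover of degree $\rho$, with one point over $p$ and with ramification index $b_D$ over $D$. As $B\ge\Delta_L$, the crepant pullback of $(V,B)$ has effective boundary. So Lemma \ref{lem:vol} gives
\[
\hvol(p,V,B)\le(n-1)^{n-1}/\rho,
\]
as in the proof of \cite[Proposition 3.3]{Han26}.

Let $u$ be a divisorial valuation centered at $p$ and let $\lambda>0$. The invariant valuation $w$ on $X$ with $w(f)=u(D_f)+\lambda m$ for $f\in R_m$ has log discrepancy $A_{V,B}(u)+\lambda A(\xi)$; see e.g. \cite[proof of Lemma 3.1]{Han26}. Each stalk $\cO_V(\lfloor mL\rfloor)_p$ embeds in $\cO_{V,p}$ by multiplication with a rational function, and up to isomorphism there are finitely many such stalks. Thus there is a constant $c$ with
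\[
\ell(R/\fa_t(w))\le\sum_{0\le m<t/\lambda}\ell\big(\cO_{V,p}/\fa_{t-\lambda m+c}(u)\big),
\]
and hence $\vol(w)\le\vol(u)/\lambda$. Choosing $\lambda A(\xi)=A_{V,B}(u)/(n-1)$, we get
\[
\hvol(x,X,\Delta)\le\hvol_{X,\Delta}(w)\le\frac{n^n}{(n-1)^{n-1}}\,A(\xi)\cdot\hvol_{V,B}(u).
\]
It remains to take the infimum over $u$.
\end{proof}

We will produce functions on $X$ by lifting them from the strata of a resolution $\mu\colon W\to V$. Let $E=\sum E_i$ be a simple normal crossing divisor on $W$ that contains the exceptional divisors, the strict transform of $B$, and the support of $L_W:=\mu^*L=\sum a_iE_i$. Fix an effective exceptional $\bQ$-divisor $\Xi$ such that $L_W-\Xi$ is ample. For an $\bR$-divisor $\Gamma=\sum\gamma_iE_i$ and $m\in\bZ$, put
\[
G_m(\Gamma)=\lceil mL_W-\Gamma\rceil.
\]
A \emph{stratum} $S$ is an irreducible component of $\bigcap_{i\in J}E_i$ for some set of indices $J$; we allow $J=\emptyset$ and $S=W$. Write $E_S=\sum_{i\in J}E_i$. We call $m$ \emph{admissible} for $(S,\Gamma)$ if $ma_i-\gamma_i\in\bZ$ for all $i\in J$. In that case $G_m(\Gamma)+E_S=G_m(\Gamma-\delta E_S)$ for $0<\delta<1$.

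\begin{lem} \label{lem:strata}
\begin{enumerate}
\item If $\mu_*\Gamma\ge B$, then the nonzero elements of $H^0(W,G_m(\Gamma))$ are exactly the nonzero $f\in R_m$ with $\ord_{E_i}(\mu^*D_f)>\gamma_i-1$ for all $i$.
\item If $m$ is admissible for $(S,\Gamma)$ and $mL_W-K_W-\Gamma$ is ample, then $(G_m(\Gamma)+E_S)|_S$ has no higher cohomology, and each of its sections extends to $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A rational function $f\neq 0$ is a section of $G_m(\Gamma)$ if and only if every coefficient of $\dv(f)+mL_W-\Gamma$ exceeds $-1$. If so, the coefficient of $\dv(f)+mL$ along a prime divisor $D\subseteq V$ lies in $\frac1{b_D}\bZ$ and exceeds $-\frac1{b_D}$, because $\mu_*\Gamma\ge\Delta_L$. Hence $f\in R_m$. The converse is clear.

(2) We have
\[
G_m(\Gamma)+E_S=(K_W+E_S)+\{\Gamma-mL_W\}+(mL_W-K_W-\Gamma),
\]
and no component of the fractional part contains $S$. The vanishing follows from adjunction and the Kawamata--Viehweg theorem. For the extension, let $J=\{1,\dots,j\}$ and let $S_k$ be the component of $E_1\cap\dots\cap E_k$ containing $S$, with $S_0=W$. Apply the vanishing to $S_{k-1}$ and $\Gamma-\delta\sum_{k<i\le j}E_i$, where $0<\delta\ll1$. It gives $H^1(S_{k-1},G_m(\Gamma)+E_S-E_k)=0$, so sections extend from $S_k$ to $S_{k-1}$.
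\end{proof}

\subsection{Hilbert functions} \label{ss:Hilbert}

The goal of this subsection is the following estimate.

\begin{thm} \label{thm:Hilbert}
There is a constant $C=C(n)$ such that every $n$-dimensional polarized log Fano cone singularity satisfies
\[
\frac{\vol(\xi)}{n!}\max\Big\{t-\frac{C}{\sigma(\xi)},0\Big\}^n\le\dim R_{\le t}\le\frac{\vol(\xi)}{n!}\Big(t+\frac{C}{\sigma(\xi)}\Big)^n
\]
for all $t\ge0$. In particular, $\hvol_{X,\Delta}(\wt_\xi)\ge(\gap(X,\Delta;\xi)/C)^n$.
\end{thm}

A cancellation of poles need not survive a perturbation of $\xi$, so we work with the given Reeb vector. The statement is insensitive to extensions of $\bk$, and in this subsection we assume that $\bk$ is uncountable. Put $h(t)=\dim R_{\le t}$. The analytic part of the proof is the next lemma. Its auxiliary factor $1+z^2/r^2$ is borrowed from Newman's Tauberian argument \cite{New80}.

\begin{lem} \label{lem:polynomial}
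Consider a sequence of $n$-dimensional polarized log Fano cone singularities with $\sigma(\xi_i)\to\infty$, and let $h_i$ be the corresponding functions. After passing to a subsequence, there are numbers $c_i>0$ and a nonzero polynomial $p$ such that $h_i(t)/c_i\to p(t)$ for every $t>0$.
\end{lem}

\begin{proof}
Let $F_i$ be the index characters. The function $\Phi_i(z)=z^nF_i(z)$ is holomorphic for $|z|<2\pi\sigma(\xi_i)$. Let $c_i$ be the maximum of $|\Phi_i|$ on $[-1,1]$. By Lemma \ref{lem:duality}, $|\Phi_i(s)|\le c_i\max\{1,|s|\}^n$ for all $s\in\bR$.

Let $1\le r<2\pi\sigma(\xi_i)$. If $|z|=r$ and $s=\mathrm{Re}\,z$, then $|1+z^2/r^2|=2|s|/r$. Using Lemma \ref{lem:duality} again, we get
\[
|(1+z^2/r^2)^n\Phi_i(z)|\le2^n|\Phi_i(s)|\le2^nc_ir^n.
\]
By the maximum principle, $|\Phi_i|\le(8r/3)^nc_i$ on the disc $|z|\le r/2$. A subsequence of $\Phi_i/c_i$ therefore converges locally uniformly on $\bC$ to a polynomial $\sum_{k=0}^np_kz^{n-k}$, which is nonzero by the choice of $c_i$.

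Thus $F_i(s)/c_i\to\sum_kp_ks^{-k}$ for all $s>0$. Now $F_i$ is the Laplace transform of the positive measure on $[0,\infty)$ with distribution function $h_i$. The continuity and uniqueness theorems for Laplace transforms \cite[XIII.1]{Fel71} give $h_i(t)/c_i\to\sum_kp_kt^k/k!$ for $t>0$.
\end{proof}

For the geometric part, let $g_1,\dots,g_j\in R$ be algebraically independent, where $1\le j\le n$. Let $R'\subseteq R$ be the subring of elements that are algebraic over $\bk(g_1,\dots,g_j)$. Choose very general constants $c_1,\dots,c_j\in\bk$, put $y_i=g_i-c_i$, and let $Z$ be an irreducible component of $(y_1=\dots=y_j=0)\subseteq X$. The $y_i$ form a regular system of parameters of $\cO_{X,Z}$. They define a lexicographic valuation
\[
\nu\colon\bk(X)^*\to\bZ^j,\qquad \nu(y^\alpha)=\alpha.
\]
Let $P\subseteq\bR^j_{\ge0}$ be the closed convex hull of the points $\nu(f)/t$, where $t>0$ and $0\ne f\in R'_{\le t}:=R'\cap R_{\le t}$. Write $\one=(1,\dots,1)$.

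The next statement is modeled on the description of adjoint sections on a toric variety by interior lattice points. For a related analytic use of Newton--Okounkov bodies, see \cite{WN15}.

\begin{prop} \label{prop:lattice}
Let $t>0$ and $\alpha\in\bZ^j$. If $\alpha+\one$ lies in the interior of $tP$, then $\alpha=\nu(f)$ for some $f\in R_{\le t}$.
\end{prop}

\begin{proof}
Note that the entries of $\alpha$ are non-negative. Choose $t'<t$ such that $\alpha+\one$ is interior to $t'P$. There are finitely many nonzero $f_l\in R'$ such that every $\beta$ near $\alpha+\one$ can be written as
\begin{equation} \label{eq:beta}
\beta=\sum_l\lambda_l\,\nu(f_l),\qquad\lambda_l\ge0,\qquad\sum_l\lambda_l\deg f_l\le t'.
\end{equation}
A small change of $\xi$ multiplies all degrees by factors uniformly close to $1$. So we may replace $\xi$ by a nearby rational vector, replace both $t'$ and $t$ by a rational number between them, and rescale. In this way we assume that $\xi$ is integral and that $t'=t=m$ is an integer.

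Let $(V,B;L)$ be the orbifold base of $(X,\Delta)\times\bA^1$ with the primitive polarization $(\xi,1)$. Then $V$ is a compactification of $X$ and $B|_X=\Delta$. We take for $L$ the divisor of the coordinate on $\bA^1$. It is effective with support $V\setminus X$, and $H^0(V,\lfloor mL\rfloor)=R_{\le m}$. By \eqref{eq:base}, $K_V+B\sim_\bR-aL$ for some $a>0$.

We first construct a suitable resolution. Let $V_1\to V$ be a log resolution of $(V,B+L)$ on which $(g_1,\dots,g_j)$ defines a morphism to $(\bP^1)^j$. Let $E'\subseteq V_1$ be the union of the exceptional divisors and the strict transforms of $B$ and $L$. There are only countably many integral Reeb vectors, so we may fix $V_1$ for each of them before choosing $c=(c_1,\dots,c_j)$. Hence $(V_1,E')$ is log smooth over a neighbourhood of $c$, and $Z$ is birational to a connected component $Z_1$ of the fiber over $c$. The Stein factorization of $V_1\to(\bP^1)^j$ is \'etale over $c$. Every element of $R'$ comes from a rational function on it, which is regular at the image of $Z_1$. In particular, we may regard each $f_l$ as an element of $\bk[[y_1,\dots,y_j]]$.

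For each $l$, consider the ideal generated by the monomials that occur in $f_l$. Let $Y\to(\bP^1)^j$ be a smooth projective toric modification, with respect to the coordinates $y_i$, that makes these ideals principal. The center of $\nu$ on $Y$ is a torus fixed point $o$; let $z_1,\dots,z_j$ be the toric coordinates there. Then $f_l/y^{\nu(f_l)}$ is a unit in $\bk[[z_1,\dots,z_j]]$. The base change of $(V_1,E')$ to $Y$ is log smooth over a neighbourhood of $o$, and its fiber over $o$ has a component $S\cong Z_1$.

Resolving the main component of this base change away from $S$, we obtain $\mu\colon W\to V$, $E$ and $\Xi$ as in Section \ref{ss:orbifold}, where $E$ also contains the supports of all $\dv(y_i)$ and $\dv(f_l)$. By construction:
\begin{itemize}
\item $S$ is a stratum with $E_S=E_1+\dots+E_j$, where $E_k=(z_k=0)$ near $S$;
\item each $f_l/y^{\nu(f_l)}$ is a unit at every point of $S$;
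\item the $y_i$ and $f_l$ have order zero along every other component of $E$ that meets $S$.
\end{itemize}
Write $K_W+B_W=\mu^*(K_V+B)$. For $k\le j$, let $b_k=(\ord_{E_k}y_1,\dots,\ord_{E_k}y_j)$. These vectors have non-negative entries and form a basis of $\bZ^j$. The coefficient of $E_k$ is $1-\langle b_k,\one\rangle$ in $B_W$, and $0$ in $L_W$.

Now let $0<\eta\ll1$. Define $\beta$ by the equations
\[
\langle b_k,\beta\rangle+\eta\cdot\ord_{E_k}\Xi=\langle b_k,\alpha+\one\rangle\qquad(1\le k\le j).
\]
It is close to $\alpha+\one$, so we can choose $\lambda_l$ as in \eqref{eq:beta}. Put
\[
\Gamma=B_W+\sum_l\lambda_l\big(\dv(f_l)+(\deg f_l)L_W\big)+\eta\,\Xi.
\]
Then $\mu_*\Gamma\ge B$, and
\[
mL_W-K_W-\Gamma\sim_\bR\Big(m+a-\sum_l\lambda_l\deg f_l\Big)L_W-\eta\,\Xi
\]
is ample. For $k\le j$ we have $\gamma_k=1+\langle b_k,\alpha\rangle$. Hence $m$ is admissible for $(S,\Gamma)$, and the coefficient of $E_k$ in $G_m(\Gamma)+E_S$ is $-\ord_{E_k}(y^\alpha)$. For any other component $E_i$ meeting $S$, we have $a_i\ge0$ and therefore
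\[
ma_i-\gamma_i\ge-\ord_{E_i}(B_W+\eta\,\Xi)>-1,
\]
as $(V,B)$ is klt. So the coefficient of $E_i$ in $G_m(\Gamma)$ is non-negative.

It follows that $y^\alpha$ is a regular section of $G_m(\Gamma)+E_S$ near $S$, and that it generates this line bundle at the generic point of $S$. By Lemma \ref{lem:strata}(2), there is a global section $f$ with the same restriction to $S$. Then $f/y^\alpha$ is a unit at the generic point of $S$, which is the center of $\nu$. Hence $\nu(f)=\alpha$. Finally, $\gamma_k\ge1$ for $k\le j$, so $\mu_*(\Gamma-\delta E_S)\ge B$ for small $\delta>0$. Thus $f\in R_{\le m}$ by Lemma \ref{lem:strata}(1).
\end{proof}

\begin{cor} \label{cor:count}
Let $\tau\ge\max_i\deg g_i$, let $h'(t)=\dim R'_{\le t}$, and let $v$ be the Euclidean volume of $P$. Then $0<v<\infty$, and the following hold.
\begin{enumerate}
\item $h'(t)\le v(t+j\tau)^j$ for $t\ge0$.
\item $h(t)\ge v(t-j\tau)^j$ for $t> j\tau$.
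\item $h'(2t)\ge v(2t-4j\tau)^j$ if $t>2j\tau$ and $R_{\le t}\subseteq R'$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $1,y_1,\dots,y_j\in R'_{\le\tau}$, we have $[0,1]^j\subseteq j\tau P$. In particular $v>0$.

The residue field of $\nu$ on the fraction field of $R'$ is algebraic over $\bk$, hence equal to $\bk$. So $h'(t)$ is the number of values of $\nu$ on $R'_{\le t}\setminus\{0\}$. The cubes $\alpha+[0,1)^j$ at these values are disjoint and lie in $(t+j\tau)P$, which proves (1).

If $w$ is an interior point of $(t-j\tau)P$, then $\lfloor w\rfloor+\one\in w+[0,1]^j$ is interior to $tP$. By Proposition \ref{prop:lattice}, $\lfloor w\rfloor$ is a value of $\nu$ on $R_{\le t}$. The cubes at these values thus cover the interior of $(t-j\tau)P$. This proves (2) and the finiteness of $v$.

In (3), let $w$ be interior to $(t-2j\tau)P$. In the same way, $\lfloor w\rfloor$ and $\lfloor w+\frac12\one\rfloor$ are values of $\nu$ on $R_{\le t}=R'_{\le t}$. Their sum $\lfloor2w\rfloor$ is a value on $R'_{\le2t}$, and we compare volumes again.
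\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}]
Let $\tau_j$ be the least $t\ge 0$ such that $R_{\le t}$ contains $j$ algebraically independent elements; thus $\tau_0=0$. We claim that there is a constant $C_1=C_1(n)$ such that
\begin{equation} \label{eq:minima}
\tau_{j+1}\le C_1\big(\tau_j+1/\sigma(\xi)\big)\qquad(0\le j<n).
\end{equation}
Suppose not. After rescaling the Reeb vectors, we find some $j$ and a sequence of cones, indexed by $i$, along which $\tau_{j+1}=1$, $\tau_j\to0$ and $\sigma(\xi_i)\to\infty$.

On each of them, choose algebraically independent $g_1,\dots,g_j$ of degree at most $\tau_j$, and let $h_i'$ and $v_i$ be as in Corollary \ref{cor:count}. If $j=0$ we take $R'=\bk$ and $v_i=1$, and the conclusions of that corollary hold trivially. For $t<1$ we have $R_{\le t}\subseteq R'$, so parts (1) and (2) give
\[
h_i(t)/v_i=h_i'(t)/v_i\to t^j\qquad(0<t<1).
\]
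The polynomial $p$ of Lemma \ref{lem:polynomial} is therefore a positive multiple of $t^j$. Along a subsequence, we conclude that $h_i(t)/v_i\to t^j$ for \emph{all} $t>0$.

On the other hand, some $f\in R_{\le1}$ is transcendental over $R'$. For $0<t<1$ we have
\[
R'_{\le2t}\oplus f\cdot R'_{\le t}\subseteq R_{\le t+1}.
\]
Take dimensions, divide by $v_i$ and use Corollary \ref{cor:count}(3). In the limit we get $(2t)^j+t^j\le(t+1)^j$, which is false for $t$ close to $1$. This proves \eqref{eq:minima}.

It follows that $n\tau_n\le C/\sigma(\xi)$ for some $C=C(n)$. Now apply Corollary \ref{cor:count} with $j=n$ and $\tau=\tau_n$. In this case $R'=R$, and letting $t\to\infty$ shows that $v=\vol(\xi)/n!$. Parts (1) and (2) give the required inequalities. The last assertion is the case $t=0$.
\end{proof}

\subsection{Effective generation} \label{ss:generation}

We turn to the second ingredient of Theorem \ref{thm:polarized}.

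\begin{thm} \label{thm:generation}
Every $n$-dimensional polarized log Fano cone singularity satisfies
\[
\rho(\xi)\le d(\xi)\le2^{n+1}n^3\rho(\xi).
\]
\end{thm}

The first inequality is \eqref{eq:rho<=d}. For the second, by continuity and homogeneity we may assume that $\xi$ is integral and primitive, and then that $\bT=\bG_m$. We keep this assumption throughout the subsection. Write $\rho=\rho(\xi)$, and let $(V,B;L)$ be the orbifold base.

Let $N$ be the least integer such that the homogeneous functions of degrees $1,\dots,N$ have no common zero in $V$. Then $N\ge\rho$. Taking powers, we find finitely many homogeneous functions $f_l$ with
\[
N/2<\deg f_l\le N
\]
and no common zero in $V$. We only use resolutions $W$ for which $E$ contains the supports of all $\mu^*D_{f_l}$.

Let $S$ be a stratum, and let $s$ be an integer such that $sL_W-K_W-\Gamma$ is ample. For $m\ge s$, put $\varphi_{S,\Gamma}(m)=h^0(S,(G_m(\Gamma)+E_S)|_S)$ if $m$ is admissible for $(S,\Gamma)$, and $\varphi_{S,\Gamma}(m)=0$ otherwise. Set
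\[
H_{S,\Gamma,s}(q)=\sum_{m\ge s}\varphi_{S,\Gamma}(m)\,q^m.
\]
The next lemma is a numerical form of a Stanley decomposition \cite{Sta82}, with control on the degrees.

\begin{lem} \label{lem:decomposition}
The series $H_{S,\Gamma,s}$ is a finite sum, with repetitions allowed, of terms
\[
\frac{q^{s+a}}{(1-q^{d_1})\cdots(1-q^{d_r})},
\]
where $1\le r\le\dim S+1$, $N/2<d_k\le N$ for all $k$, and $0\le a<d_1+\dots+d_r$.
\end{lem}

\begin{proof}
We use induction on $\dim S$. Choose $f=f_l$ that does not vanish on $\mu(S)$, and let $d=\deg f$. Write
\[
\mu^*D_f=\dv(f)+dL_W=\sum v_iE_i,\qquad \Gamma_c=\Gamma+c\,\mu^*D_f\quad(0\le c\le1).
\]
If $S\subseteq E_i$, then $v_i=0$ and hence $da_i\in\bZ$. Thus admissibility for $(S,\Gamma_c)$ is independent of $c$, and only depends on $m$ modulo $d$. Moreover $G_m(\Gamma_1)\sim G_{m-d}(\Gamma)$, and $(s+d)L_W-K_W-\Gamma_c$ is ample for all $c$.

For each $i$ with $v_i>0$, let $C_i$ be the set of $c\in(0,1]$ such that $ma_i-\gamma_i-cv_i\in\bZ$ for some $m\in\bZ$. It is finite because $a_i$ is rational. Increasing these $\gamma_i$ slightly affects neither the divisors $G_m(\Gamma)$ nor ampleness. Doing so generically, we may assume that the sets $C_i$ are pairwise disjoint.

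Let $m\ge s+d$ be admissible for $(S,\Gamma)$, and let $c$ increase from $0$ to $1$. The divisor $G_m(\Gamma_c)$ only changes at those $c\in C_i$ for which $ma_i-\gamma_i-cv_i\in\bZ$. There it drops from $G_m(\Gamma_c)+E_i$ to $G_m(\Gamma_c)$. By Lemma \ref{lem:strata}(2), the corresponding drop of $\varphi_{S,\Gamma_c}(m)$ is $\sum_{S'}\varphi_{S',\Gamma_c}(m)$, where $S'$ runs over the components of $S\cap E_i$. For the other $c\in C_i$ this sum is zero, since $m$ is not admissible for $(S',\Gamma_c)$. Hence
\[
\varphi_{S,\Gamma}(m)-\varphi_{S,\Gamma}(m-d)=\sum_i\sum_{c\in C_i}\sum_{S'}\varphi_{S',\Gamma_c}(m).
\]
If $m\ge s+d$ is not admissible for $(S,\Gamma)$, both sides vanish. We obtain
\[
(1-q^d)H_{S,\Gamma,s}(q)=\sum_{s\le m<s+d}\varphi_{S,\Gamma}(m)q^m+\sum_i\sum_{c\in C_i}\sum_{S'}H_{S',\Gamma_c,s+d}(q).
\]
The last sum is empty if $S$ is a point, and otherwise the induction hypothesis applies to its terms.
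\end{proof}

The following lemma replaces the fact, used in \cite{Kol93}, that a polynomial of small degree has few roots.

\begin{lem} \label{lem:Jensen}
Let $\Psi(z)$ be a nonempty finite sum of terms $e^{-az}\prod_{k=1}^r(1-e^{-d_kz})^{-1}$ with $r\le n$, $N/2<d_k\le N$ and $0\le a\le\sum d_k$. Suppose that $\Psi$ has no pole with $0<|z|<2\pi/\rho$. Then the smallest exponent $a_0$ among the $a$ satisfies
\[
a_0\le n\rho\,\big(3+\log(N/\rho)\big).
\]
\end{lem}

\begin{proof}
Let $T$ be the number of terms. Since $a\le nN$, we have $\Psi(1/N)\ge Te^{-n}$. Let $u=\mathrm{Re}\,z\ne0$. Each term has absolute value at most
\[
e^{-a_0\max\{u,0\}}\prod_k(1-e^{-d_k|u|})^{-1};
\]
for $u<0$ this uses $a\le\sum d_k$. As $(1-e^{-w})^{-1}\le1+1/w$ for $w>0$, and $N\ge\rho$, on the circle $z=\frac6\rho e^{\sqrt{-1}\theta}$ we get
\[
|\Psi(z)|\le T\exp\Big(-\frac{6a_0}{\rho}\max\{\cos\theta,0\}\Big)\Big(\frac{4}{3|\cos\theta|}\Big)^n.
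\]

The function $z^n\Psi(z)$ is holomorphic near the disc $|z|\le6/\rho$, so $\log|z^n\Psi(z)|$ is at most its Poisson integral. We apply this at $z=1/N$, where the Poisson kernel lies between $5/7$ and $7/5$. The averages of $\max\{\cos\theta,0\}$ and $-\log|\cos\theta|$ are $1/\pi$ and $\log2$. The terms $\log T$ cancel, and we find
\[
-n\log N-n\le n\log\frac6\rho-\frac{30}{7\pi}\cdot\frac{a_0}{\rho}+n\log\frac43+\frac75n\log2.
\]
Thus $1.36\,a_0\le n\rho\,(4.06+\log(N/\rho))$, which implies the lemma.
\end{proof}

Put $\kappa=n\rho\,(4+\log(N/\rho))$.

\begin{prop} \label{prop:nonvanishing}
Let $D\sim_\bR tL$ be an effective $\bR$-divisor such that $(V,B+D)$ is lc at a closed point $p$. Let $Z$ be an lc center of $(V,B+D)$ through $p$, or let $D=0$ and $Z=V$. Then there are an integer $m$ with $t<m\le t+\kappa$ and some $f\in R_m$ that does not vanish identically on $Z$.
\end{prop}

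\begin{proof}
Let $s=\lfloor t\rfloor+1$. Choose $W$ so that $E$ also contains $\Supp(\mu^*D)$, and write $K_W+\Gamma^0=\mu^*(K_V+B+D)$. By \eqref{eq:base}, $sL_W-K_W-\Gamma^0$ is $\bR$-linearly equivalent to a positive multiple of $L_W$. We will find $S$ and $\Gamma$ such that $H_{S,\Gamma,s}$ is the Hilbert series of a nonzero graded ideal $M$ of $R/\fp$, where $\fp$ is the homogeneous ideal of $Z$.

If $Z=V$, take $S=W$ and $\Gamma=\Gamma^0+b\,\Xi$ with $0<b\ll1$. All coefficients of $\Gamma$ are less than $1$, so $M=\fm$ works by Lemma \ref{lem:strata}(1).

Otherwise we use tie breaking. We may assume that some component of $E$ is an lc place with center $Z$, and that the ideal sheaf of $Z$ pulls back to $\cO_W(-\Xi_Z)$, with $\Xi_Z$ supported on $E$. Let $\Xi'=\Xi_Z+\eta\,\Xi$ with $0<\eta\ll1$; then $lL_W-\Xi'$ is ample for $l\gg0$. Let $c$ be the largest value of $\ord_{E_i}\Xi'/\ord_{E_i}\mu^*D$ among the lc places $E_i$ with $Z\subseteq\mu(E_i)$. The denominators are positive because $(V,B)$ is klt. Since $\eta$ is small, the maximum is attained by a divisor $S$ with $\mu(S)=Z$.

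Start with $\Gamma^0+b(\Xi'-c\,\mu^*D)$ for $0<b\ll1$, and decrease very slightly the coefficients of the other divisors that attain the maximum. The resulting divisor $\Gamma$ has the following properties:
\begin{itemize}
\item $sL_W-K_W-\Gamma$ is ample and $\mu_*\Gamma\ge B$;
\item the coefficient of $S$ is $1$, and $\gamma_i<1$ for every other $E_i$ with $Z\subseteq\mu(E_i)$.
\end{itemize}
Let $\fb\subseteq R$ be the ideal spanned by the homogeneous $f$ of degree at least $s$ such that $\ord_{E_i}(\mu^*D_f)>\gamma_i-1$ for all $E_i\ne S$. Then $\fb\not\subseteq\fp$, since we can find a function that is not zero on $Z$ and vanishes to high order on every $\mu(E_i)$ not containing $Z$. For $m\ge s$ and a fixed $0<\delta\ll1$, Lemma \ref{lem:strata}(1) gives
\[
\fb_m=H^0(W,G_m(\Gamma-\delta S)),\qquad(\fb\cap\fp)_m=H^0(W,G_m(\Gamma)).
\]
The two divisors differ by $S$ if $m$ is admissible, and agree otherwise. By Lemma \ref{lem:strata}(2), the module $M=\fb/(\fb\cap\fp)$ has Hilbert series $H_{S,\Gamma,s}$, as desired.

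In both cases $\dim S\le n-1$. By Lemmas \ref{lem:poles} and \ref{lem:decomposition}, we can apply Lemma \ref{lem:Jensen} to $\Psi(z)=e^{sz}F_M(z)$. It shows that $M_m\ne0$ for some $m$ with
\[
s\le m\le s+n\rho\,(3+\log(N/\rho))\le t+\kappa. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generation}]
Fix a closed point $p\in V$. Recall that a pair which is lc but not klt at $p$ has a smallest lc center through $p$ (\cite[Proposition 1.5]{Kaw97}, \cite[Theorem 9.1]{Fuj11}). We construct effective divisors $D_k\sim_\bR t_kL$ with $t_k\le(2^k-1)\kappa$, and subvarieties $Z_k\ni p$ of codimension at least $k$. We begin with $D_0=0$ and $Z_0=V$. For $k\ge1$, the pair $(V,B+D_k)$ will be lc at $p$, with $Z_k$ as its smallest lc center through $p$.

Given $D_k$, Proposition \ref{prop:nonvanishing} provides a homogeneous $f$ with $0<\deg f\le t_k+\kappa\le2^k\kappa$ that does not vanish on $Z_k$. If it does not vanish at $p$, we stop. Otherwise let $c$ be the lc threshold of $D_f$ with respect to $(V,B+D_k)$ at $p$. It is positive, since $\Supp(D_f)$ contains no lc center through $p$. It is at most $1$, since a component $D$ of $D_f$ through $p$ has coefficient at least $1/b_D$ in $D_f$ and at least $1-1/b_D$ in $B$. Put $D_{k+1}=D_k+cD_f$. Then $t_{k+1}\le2t_k+\kappa$ and $Z_{k+1}\subseteq Z_k\cap\Supp(D_f)$, which completes the step.

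The process stops at some $k\le n-1$. As $p$ is arbitrary, we get $N\le2^{n-1}\kappa$. In other words, $u=N/\rho$ satisfies
\[
\frac{u}{4+\log u}\le2^{n-1}n.
\]
The left side is increasing for $u\ge1$. The inequality fails at $u=2^{n+1}n^2$, because $4n>4+(n+1)\log2+2\log n$ for $n\ge2$. Hence $N\le2^{n+1}n^2\rho$.

Let $\fa$ be the ideal generated by $R_1,\dots,R_N$. It is $\fm$-primary, so $R$ is finite over the subalgebra generated by these spaces. A homogeneous element $g$ of degree at least $nN$ satisfies a homogeneous monic equation over this subalgebra. For degree reasons its $i$-th coefficient lies in $\fa^{ni}$, so $g$ is integral over $\fa^n$. By the Brian\c{c}on--Skoda theorem of Lipman and Teissier \cite[Theorem 2.1]{LT81}, in an $n$-dimensional rational singularity the integral closure of $\fa^n$ is contained in $\fa$. Thus $g\in\fa$, and since $\deg g>N$ we get $g\in\fm^2$. Therefore $d(\xi)\le nN\le2^{n+1}n^3\rho$.
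\end{proof}

\subsection{Proof of Theorem \ref{thm:polarized}} \label{ss:proof}

\begin{proof}
Suppose that condition (1) holds. Theorem \ref{thm:Hilbert} and Lemma \ref{lem:vol<=sys} give
\[
n^n\cdot\sys(X,\Delta;\xi)\ge\hvol(x,X,\Delta)\ge\varepsilon\cdot\hvol_{X,\Delta}(\wt_\xi)\ge\varepsilon\,(\varepsilon/C)^n,
\]
and $\hvol_{X,\Delta}(\wt_\xi)\le n^n/\varepsilon$ by Lemma \ref{lem:vol}. After decreasing $\varepsilon$, we may therefore assume condition (2). Theorem \ref{thm:generation} then yields
\begin{equation} \label{eq:Q}
d(\xi)^n\,\vol(\xi)\le Q:=(2^{n+1}n^3)^n\,\varepsilon^{-n-1}.
\end{equation}

Embed $X$ in $\bA^r\subseteq\bP^r$ by a minimal set of $\bT$-homogeneous generators of $R$, and write $\Delta=\sum\delta_i\Delta_i$ with $\Delta_i$ prime. We claim that the closures in $\bP^r$ satisfy
\begin{equation} \label{eq:degrees}
\deg\overline X\le d(\xi)^n\,\vol(\xi),\qquad\sum\delta_i\deg\overline{\Delta}_i\le n\,d(\xi)^n\,\vol(\xi).
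\end{equation}
The left sides do not depend on $\xi$, and the right sides are continuous and invariant under rescaling. So for the proof of the claim we may assume that $\xi$ is integral and primitive. Let $d=d(\xi)$.

Polynomials of degree at most $l$ restrict to elements of $R_{\le ld}$, which gives the first inequality. If $\Delta_i$ lies over the prime divisor $D\subseteq V$, then its coordinate ring lives in degrees divisible by $b_D$. The same count gives $\deg\overline{\Delta}_i\le d^{n-1}(D\cdot L^{n-2})/b_D$, and hence
\[
\sum\delta_i\deg\overline{\Delta}_i\le d^{n-1}(\Delta_V\cdot L^{n-2}).
\]
The wedge product of the differentials of $n$ algebraically independent generators is a nonzero element of the canonical module of $R$, of some degree $m\le nd$. The degree $m$ part of this module is $H^0(V,\lfloor K_V+\Delta_L+mL\rfloor)$ by \cite{Wat81}. Thus $(K_V+\Delta_L+ndL)\cdot L^{n-2}\ge0$. Together with \eqref{eq:base}, this gives $\Delta_V\cdot L^{n-2}\le nd\,L^{n-1}=nd\,\vol(\xi)$, and \eqref{eq:degrees} follows.

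Since $\overline X$ lies in no hyperplane, $r\le\deg\overline X+n-1\le Q+n-1$. So the embedded varieties $X$ form a bounded family, whatever the coefficients are. If the coefficients lie in $I$, then \eqref{eq:Q} and \eqref{eq:degrees} also bound the number and the degrees of the $\Delta_i$. The embedded pairs are then fibers of finitely many flat families over bases of finite type. In particular, the ideals of $X$ and of the $\Delta_i$ are generated by polynomials of degree at most some $l=l(n,\varepsilon,I)$.

Let $\bT'\subseteq\bG_m^r$ be the largest subtorus preserving $X$ and every $\Delta_i$. Whether a subtorus preserves these ideals only depends on which monomials of degree at most $l$ have the same weight for it. Hence there are finitely many possibilities for $\bT'$. The torus $\bT'$ contains $\bT$ and acts effectively on $X$, so its action is good and $\xi$ is one of its real co-weights. For each $\bT'$ that occurs, restrict the families to the closed subsets of the bases where the fibers are $\bT'$-invariant, and take the origin as section. An application of Lemma \ref{lem:families}(2) completes the proof.
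\end{proof}

\subsection{Applications} \label{ss:applications}

We can now prove the two criteria stated in the introduction.

\begin{cor} \label{cor:Kss}
Let $\cS$ be a set of $n$-dimensional K-semistable log Fano cone singularities $x\in(X,\Delta;\xi)$ whose coefficients lie in a finite set. The following are equivalent:
\begin{enumerate}
\item $\cS$ is bounded;
\item $\hvol(x,X,\Delta)$ has a positive lower bound on $\cS$;
\item $\sys(X,\Delta;\xi)$ has a positive lower bound on $\cS$;
\item $\gap(X,\Delta;\xi)$ has a positive lower bound on $\cS$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{lem:families}(1) gives (1)$\Rightarrow$(2), and \eqref{eq:chain} gives (2)$\Rightarrow$(3)$\Rightarrow$(4). Since the volume ratios are equal to $1$, Theorem \ref{thm:polarized} gives (4)$\Rightarrow$(1).
\end{proof}

The equivalence of (1) and (2) is the theorem of \cite{XZ24}, which we have not used.

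\begin{cor} \label{cor:general}
Let $\cS$ be a set of $n$-dimensional log Fano cone singularities whose coefficients lie in a finite set. Then $\cS$ is bounded if and only if there is some $\varepsilon>0$ such that each member has a polarization $\xi$ with $\sys(X,\Delta;\xi)\ge\varepsilon$ and $\hvol_{X,\Delta}(\wt_\xi)\le\varepsilon^{-1}$.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:polarized}. If $\cS$ is bounded, choose polarizations as in Lemma \ref{lem:families}(1). Then $\sys$ is bounded from below by Lemma \ref{lem:vol<=sys}, and $\hvol_{X,\Delta}(\wt_\xi)$ is bounded from above by Lemma \ref{lem:vol}.
\end{proof}

We end with examples that show the limits of these results.

\begin{expl} \label{ex:exponents}
For K-semistable cones we have proved that
\[
(\gap/C)^n\le\hvol(x,X,\Delta)\le n^n\cdot\gap.
\]
Neither exponent can be improved. Let $\xi=(1,\dots,1)$ and let $r$ be a positive integer. The affine space $\bA^n$, with coefficient $1-\frac1r$ on each coordinate hyperplane, has local volume $(n/r)^n$. The quotient of $\bA^n$ by the scalar action of the $r$-th roots of unity has local volume $n^n/r$. Both are K-semistable, and both have $\gap=\sys=n/r$.
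\end{expl}

\begin{expl} \label{ex:Markov}
Let $a\le b\le c$ be positive integers with $a^2+b^2+c^2=3abc$, let $V=\bP(a^2,b^2,c^2)$, and let $R=\bigoplus_mH^0(V,-mK_V)$ with its natural grading. The surface $V$ is a $\bQ$-Gorenstein degeneration of $\bP^2$, and the largest local index of $K_V$ is $c$ \cite{HP10}. Thus $A(\xi)=1$ and $\dim R_m=\binom{3m+2}{2}$, so
\[
\gap=1,\qquad\hvol_X(\wt_\xi)=9,\qquad\sys=1/c.
\]
Here the short orbits are invisible in the index character. These cones are unbounded by Lemmas \ref{lem:vol<=sys} and \ref{lem:families}(1). Hence $\gap$ cannot replace $\sys$ in Theorem \ref{main:generation} or in Corollary \ref{main:general}, and the assumption on $\Theta$ in Theorem \ref{thm:polarized}(1) cannot be dropped.
\end{expl}

\begin{expl} \label{ex:linear}
Give the hypersurface $y^2=x_1^{2n-2}+\dots+x_n^{2n-2}$ the grading with $\deg x_i=1$ and $\deg y=n-1$. It is a Fano cone with $A(\xi)=\rho(\xi)=1$ and $d(\xi)=n-1$. So the best constant in Theorem \ref{thm:generation} is at least $n-1$. We do not know whether it is bounded by a polynomial in $n$.
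\end{expl}

\end{document}
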